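\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ot}{\otimes}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Loop space homology\\ of a K\"ahler threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the loop space of a simply connected compact K\"ahler threefold has a rational
Poincar\'e series, and give a closed formula for it, provided that the cubic form of the
threefold cannot be written as $xy^2+G(y,z_1,\ldots,z_m)$.

No other condition is imposed on the singularities of the cubic. The reason behind the formula
is that the Hodge index theorem forces the even cohomology to be a connected sum of Koszul
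algebras and truncated polynomial algebras.
\end{abstract}

\section{Introduction}

Serre asked whether the series $P_X(\tau)=\sum_i\dim H_i(\Omega X;{\mathbb Q})\,\tau^i$ is a
rational function for every simply connected finite complex $X$. Anick \cite{An} showed that it
need not be. Counterexamples occur already among closed simply connected $6$-manifolds, as one
sees by combining B\o gvad's Gorenstein ring \cite{Bo} with Wall's realization theorem
\cite{Wa}. In dimension four the series is always rational. So for projective, and more generally
K\"ahler, manifolds the question first becomes a real one for threefolds.

In this paper we answer it for all K\"ahler threefolds except those whose cubic form has one
degenerate shape. Call a class $f\in H^{1,1}(X,\R)$ {\em exceptional}\, if $f^2=0$ and
$f\cdot H^2(X,\R)$ is one-dimensional. If such a class exists, the cubic form of $X$ reads
$xy^2+G(y,z_1,\ldots,z_m)$ in suitable coordinates. We show that a simply connected compact
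K\"ahler threefold with no exceptional class either has the rational cohomology of
$\C{\mathbb P}^3$ or satisfies
\begin{equation}\label{formula}
P_X(\tau)=\frac{1}{1-b_2\tau+(b_2-b_3)\tau^2-(e+d)\tau^3+(1-e)\tau^4}.
\end{equation}
Here $b_2,b_3$ are Betti numbers. The integers $e$ and $d$ come from the finest splitting of the
cubic into a sum of cubics in separate variables: $e$ is the number of summands with at least three
variables, and $d$ is the total number of variables in the other summands. Thus four integers
determine the ranks of all homotopy groups of $X$. Threefolds with an exceptional class are not
covered, and for them we leave Serre's question open.

Since $X$ is formal \cite{DGMS}, the problem is one about Gorenstein algebras of socle degree three.
The algebra of a generic cubic is Koszul by Conca, Rossi and Valla \cite{CRV}. Henriques and \c Sega
\cite{HS} obtained Koszulness from the existence of an exact zero divisor, and rationality is known for
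at most four variables \cite{CENR}. The rationally elliptic K\"ahler threefolds were described by
Amor\'os and Biswas \cite{AB}. The cubic of a threefold is, however, often far from generic: it
is singular as soon as $h^{2,0}\neq 0$. Here the Hodge index theorem takes the place of genericity.

We look for a quadric hypersurface ring over which the algebra has finite projective dimension. This
is detected by a complex built from a Clifford module, in the spirit of \cite{BEH}, and we compute
its cohomology by transferring the differential to smaller and smaller subspaces. We also
differentiate the relation $bc=0$ along the Hessian hypersurface. That device is classical; Bricalli,
Favale and Pirola \cite{BFP} use it to relate the Hessian of a {\em smooth}\, cubic to splittings of
the cubic.

Sect.\ 2 sets up the class of real cubic forms we work with. Sect.\ 3 contains the algebraic
theorem. In Sect.\ 4 we apply it to threefolds and derive (\ref{formula}).

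\section{Admissible cubic forms}

Let $F$ be a symmetric trilinear form on a real vector space $V$ of dimension $n$. We write
$Q_x=F(x,\cdot,\cdot)$ and $xy=F(x,y,\cdot)\in V^*$. A nondegenerate $Q_p$ is also viewed as an
isomorphism $V\to V^*$, and $Q_p^{-1}$ as a bilinear form on $V^*$. Call $(V,F)$ {\em admissible}\,
if there is a $p\in V$, also called admissible, such that
$$
F(p,p,p)\neq0,\qquad Q_p\ \mbox{is positive definite on}\ \{y: F(p,p,y)=0\}.
$$
Then $Q_p$ is nondegenerate and has at most one negative direction. The products $xy$ make
$$
A(V)=\R\oplus V\oplus V^*\oplus\R
$$
a graded Gorenstein algebra generated by $V$.

For any $p$ with $Q_p$ nondegenerate, $x\circ y=Q_p^{-1}(xy)$ is a commutative product on $V$ with
unit $p$, and multiplications are self-adjoint for $Q_p$. It is not associative in general. Its
ideals are the subspaces $I$ with $\dim IV=\dim I$, so they do not depend on $p$, and the orthogonal
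complement of an ideal is an ideal. We call $V$ {\em simple}\, if it has no proper nonzero ideal, and
{\em indecomposable}\, if it is not a direct sum of two nonzero ideals. A {\em null line}\, is an
ideal $\R f\neq0$ with $f^2=0$. Its orthogonal complement is $f^\perp=\{x:xf=0\}$.

\begin{lemma}\label{ideals}
An admissible $V$ has at most one null line, and it is a direct sum of indecomposable admissible
ideals, on all but at most one of which $Q_p$ is definite. An indecomposable admissible $V$ is either
simple or has a null line $\R f$. In the second case every proper ideal lies in $f^\perp$.
\end{lemma}
\proof Let $p$ be admissible. Two distinct null lines would have zero product and would span an
isotropic plane, which is impossible. The summands of a decomposition are orthogonal. If one of
them is indefinite, the component $p_1$ of $p$ in it has $Q_p(p_1,p_1)\leq Q_p(p,p)<0$. Hence all
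components of $p$ are admissible. Finally, a minimal ideal $I$ has $I\cap I^\perp=0$ or
$I\subset I^\perp$, so it is a direct summand or a null line. Taking orthogonal complements gives the
last assertion. $\Box$

\medskip

We use the following standard fact repeatedly. It follows by taking a Schur complement.

\begin{lemma}\label{perturb}
Let $B(\delta)=B_0+\delta B_1+O(\delta^2)$ be symmetric forms on a finite-dimensional space. For small
$\delta\neq0$, the kernel of $B(\delta)$ has dimension at most that of the kernel of $B_1|_{\ker B_0}$.
\end{lemma}

\section{Simple admissible forms are Koszul}

Throughout this section $V$ is admissible and $n\geq 2$. Let $S$ be the real Clifford algebra on
anticommuting generators $\gamma_1,\ldots,\gamma_N$ with $\gamma_i^2=1$. Declare its monomials
orthonormal, so that the $\gamma_i$ act on the left as symmetric operators. We write bilinear forms on
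$V\ot S$ as ${\rm End}(S)$-valued forms on $V$, and we write $Q_x$ also for $Q_x\ot1$. The
{\em corank}\, of a form is the dimension of its kernel divided by $\dim S$.

A tuple $\theta=(v_1,\ldots,v_N)\in V^N$ defines a map $S\to V\ot S$,
$\theta s=\sum v_i\ot\gamma_is$, and a symmetric form $M_\theta=\sum Q_{v_i}\ot\gamma_i$. For $Q_p$
nondegenerate put $h=\sum v_i\circ v_i$ and
$$
W_{p,\theta}=M_\theta Q_p^{-1}M_\theta-Q_h .
$$
Explicitly,
\begin{equation}\label{W}
W_{p,\theta}(x,y)=\sum_{i,j}Q_p^{-1}(xv_i,yv_j)\,\gamma_i\gamma_j-\sum_iQ_p^{-1}(xy,v_i^2).
\end{equation}
The kernel of $W_{p,\theta}$ contains $p\ot S$ and $\theta S$. These span a space of dimension
$2\dim S$ unless all $v_i$ lie in $\R p$. If $\R f$ is a null line, then (\ref{W}) shows that
$W_{p,\theta}$ descends to $(f^\perp/\R f)\ot S$, and that it does not change there when a multiple
of $f$ is added to $p$.

Appending zeros to $\theta$ does not change coranks, so we take $N$ as large as needed. An upper bound
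on a corank is a Zariski open condition on $(p,\theta)$. So it holds generically once it holds for one
choice, and finitely many such bounds can be checked separately.

\begin{lemma}\label{koszul}
If $n\geq3$ and $\cork W_{p,\theta}\leq2$ for some $p,\theta$, then $A=A(V)$ is Koszul.
\end{lemma}
\proof On $S'=S\oplus S$ consider the matrix of linear forms
$$
\Theta=\begin{pmatrix}\sum v_i\gamma_i&-p\\ h&-\sum v_i\gamma_i\end{pmatrix},\qquad
\Theta^2=q\cdot{\rm Id},\qquad q=\sum v_i\cdot v_i-p\cdot h\in{\rm Sym}^2V.
$$
The quadric $q$ vanishes in $A$. It is not zero in ${\rm Sym}^2V$, since otherwise all $v_i$ would lie
in $\R p$ and $W_{p,\theta}$ would vanish. So $\Theta$ is invertible at some point of $V^*$. Hence in
the complex
$$
0\to S'\stackrel{\Theta}{\to}V\ot S'\stackrel{\Theta}{\to}V^*\ot S'\stackrel{\Theta}{\to}S'\to0
$$
the first map is injective and the last is surjective. The kernel of the middle map consists of the pairs
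$(w,w')$ with $M_\theta w=Q_pw'$ and $Q_hw=M_\theta w'$. It is isomorphic to $\ker W_{p,\theta}$, so
its dimension is at most $\dim S'$. Therefore the complex is exact.

Let $C={\rm Sym}(V)/(q)$. The periodic complex given by $\Theta$ is a minimal free resolution of a
$C$-module $M$ of infinite projective dimension \cite{Ei}, and we have shown that $\Tor^C_{>0}(M,A)=0$.
Over a hypersurface, if $\Tor_i(M,A)=0$ for all large $i$, then one of the two modules has finite
projective dimension \cite[Theorem 1.9]{HW}. So $A$ has projective dimension $n-1$ over $C$.

As $A$ and $C$ are Gorenstein, $\Lambda=\Tor^C(A,\R)$ is a Poincar\'e duality algebra
\cite[Theorem 1.5]{BE}. Their $a$-invariants are $3$ and $2-n$, so the top class of $\Lambda$ has internal degree
$n+1$. Define the weight as internal degree minus homological degree. Then $\Lambda_{>0}$ has positive
weight and the top class has weight $2$. By duality $\Lambda=\R\oplus \Lambda'\oplus\R$, in weights
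$0,1,2$, with a perfect pairing on $\Lambda'$. Moreover $\dim \Lambda'\geq\dim\Lambda_1\geq n-1\geq2$.
Such an algebra is Koszul, its dual having a single nondegenerate quadratic relation. Thus
$\Tor_j^\Lambda(\R,\R)$ has weight $j$, while $\Tor^C(\R,\R)$ has weight $0$. The change of rings spectral
sequence \cite[3.2.4]{Av}
$$
\Tor^\Lambda(\Tor^C(\R,\R),\R)\Longrightarrow\Tor^A(\R,\R)
$$
now shows that $\Tor_i^A(\R,\R)$ lies in internal degree $i$. $\Box$

\medskip

In one case the bound on the corank comes directly from the signature.

\begin{lemma}\label{positive}
If no $Q_x$ with $x\neq0$ is semidefinite, then $\cork W_{p,\theta}\leq2$ for some $p,\theta$.
\end{lemma}
\proof By convex separation, the annihilator of all the $Q_x$ in ${\rm Sym}^2V$ contains a positive definite
tensor. So $V$ has a basis $\theta=(v_i)$ with $\sum v_i^2=0$ in $V^*$. The identity
$M_\theta\gamma_j+\gamma_jM_\theta=2Q_{v_j}$ shows that $\ker M_\theta$ is isotropic for every $Q_x$. Taking
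$x=p$ admissible gives $\cork M_\theta\leq1$. Since $h=0$, we have
$W_{p,\theta}=M_\theta Q_p^{-1}M_\theta$. $\Box$

\medskip

Call $b\in V$ a {\em wall point}\, if $\ker Q_b$ is a line $\R c$, both $F(b,b,b)$ and $F(c,c,c)$ are
nonzero, and $Q_b$ is positive definite on $\{y:F(b,b,y)=0\}/\R c$.

\begin{lemma}\label{three}
At least one of the following holds:
{\rm (i)} no $Q_x$ with $x\neq0$ is semidefinite;
{\rm (ii)} there is a null line $\R f$, and $F$ vanishes on $f^\perp$;
{\rm (iii)} there is a wall point.
\end{lemma}
\proof Take $p$ admissible with $F(p,p,p)=\epsilon=\pm1$, and measure lengths in $p^\perp$ by $Q_p$. Let
$\lambda\geq0$ be the maximum of $F(v,v,v)$ on the unit sphere of $p^\perp$, attained at $v$. The first and
second variations give $v\circ v=\lambda v+\epsilon p$ and $Q_v\leq\frac{\lambda}{2}Q_p$ on
$Y=\{p,v\}^\perp$.

Suppose that $t^2-\lambda t-\epsilon$ has real roots $t_-<t_+$. Then $b=t_+p-v$ and $c=v-t_-p$ are nonzero
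multiples of complementary idempotents, which span a nondegenerate plane. Also $Q_b>0$ on $Y$, because
$t_+>\lambda/2$. This gives (iii).

Otherwise $\epsilon=-1$ and $\lambda\leq2$. Suppose that $Q_x\leq0$, where $x=\alpha p-\beta y\neq0$, $y$ is a
unit vector in $p^\perp$ and $\beta\geq0$. Restricting $Q_x$ to the span of $p$ and $y$ gives $\alpha\geq0$ and
$$
\beta^2\leq\alpha\,(\beta F(y,y,y)-\alpha)\leq\alpha(2\beta-\alpha).
$$
So $\alpha=\beta$ and $F(y,y,y)=2$, and we may take $v=y$. Put $f=p-v$; then $f^2=0$. On $Y$ the form $Q_f$ is
both $\geq0$ and $\leq0$, so $\R f$ is a null line. For a unit vector $w\in Y$, the value of the cubic at
$v\cos s+w\sin s$ is $2+F(w,w,w)s^3+O(s^4)$. Hence $F$ vanishes on $Y$, and so on $f^\perp=\R f\oplus Y$. This
gives (ii). $\Box$

\medskip

For the next three lemmas, suppose that $V$ is indecomposable and has a wall point. The wall points form a
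smooth hypersurface ${\cal H}$, open in $\{\det Q_b=0\}$, with tangent space $\{w:F(c,c,w)=0\}$ at $b$. For
$b\in{\cal H}$ put
$$
Z=\ker Q_c,\qquad T=\{t:F(b,t,Z)=0\},\qquad U=\{t\in T:F(c,c,t)=0\}.
$$
We have $b\in Z$ and $c\notin Z$. So $b$ is admissible for $F|_Z$, and
$$
V=Z\oplus U\oplus\R c,\qquad T=U\oplus\R c .
$$
On $U$ the form $Q_b$ is positive definite and $Q_c$ is nondegenerate. Also $U\neq0$, since otherwise $\R c$
would be a direct summand of $V$. For $z\in Z$ define a $Q_c$-self-adjoint operator $R_z$ on $U$ by
$$
Q_c(R_zt,t')=F(z,t,t').
$$
Write $Z=Z_1\oplus\ldots\oplus Z_r$ with $Z_a$ indecomposable, and $b=u_1+\ldots+u_r$ with $u_a\in Z_a$.

All these data can be chosen semialgebraically in $b$. We replace ${\cal H}$ by a nonempty open subset on which
$r$ and the dimensions of the $Z_a$ are constant, the $u_a$ are smooth, and $Q_u$ has constant rank for each
partial sum $u$ of the $u_a$.

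\begin{lemma}\label{derive}
{\rm (a)} Every $t\in T$ is the velocity $\dot c$ along some curve in ${\cal H}$ through $b$, with $c$ suitably
scaled.

{\rm (b)} $F(T,Z,Z)=0$.

{\rm (c)} The anticommutator $\{R_z,R_{z'}\}$ is a linear function of $zz'$. In particular it vanishes if $zz'=0$.
\end{lemma}
\proof For $t\in T$ the covector $bt$ kills $\ker Q_c$, so $bt=-cw$ for some $w$, and $F(c,c,w)=0$. Along a curve
with $\dot b=w$ the relation $bc=0$ gives $b\dot c=bt$. This proves (a).

Extend $z,z'\in Z$ to sections of $\ker Q_c$ along the curve. Then
\begin{equation}\label{move}
\dot cz+c\dot z=0 .
\end{equation}
So $F(\dot c,z,z')=0$ identically, which proves (b). If $\dot c=t\in U$, then (\ref{move}) gives
$\dot z\equiv-R_zt$ modulo $Z$. Differentiating once more, we get
$$
F(\ddot c,z,z')=2F(c,\dot z,\dot z')=Q_c(\{R_z,R_{z'}\}t,t).
$$
This proves (c). $\Box$

\begin{lemma}\label{blocks}
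{\rm (a)} There is a decomposition $U=\bigoplus U_J$ over the nonempty $J\subset\{1,\ldots,r\}$ which is orthogonal
for $Q_c$ and invariant under all $R_z$. On $U_J$ the operator $R_{u_a}$ is invertible if $a\in J$, and
$R_z=0$ if $z\in Z_a$ and $a\notin J$.

{\rm (b)} If $Z_a$ has a null line $\R f$ and $a\in J$, then $Q_{u_a}$ is nondegenerate on $U_J\cap\ker R_f$.
\end{lemma}
\proof Fix $a$, and put $R=R_{u_a}$ and $D=R_b-R$. By Lemma \ref{derive}, $D$ anticommutes with $R_z$ for $z\in Z_a$.
We first note:
\begin{equation}\label{trick}
\mbox{if $Dt=\mu t$ with $\mu\in\R\setminus\{0\}$, and $Q_c(t,t)=0$, then $t=0$.}
\end{equation}
Indeed, $DRt=-\mu Rt$ gives $Q_c(Rt,t)=0$, so that $Q_b(t,t)=\mu Q_c(t,t)=0$.

(a) The operator $R^2$ commutes with $R_b$. It is therefore self-adjoint for the definite form $Q_b$, and so
diagonalizable. Let $K_a=\ker R^2$. On $K_a$ the operators $R$ and $R_b$ anticommute, so
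$Q_b(Rt,Rt)=-Q_b(R^2t,t)=0$. Thus $R=0$ on $K_a$.

The space $K_a$ is spanned by eigenvectors $t$ of $R_b$, with real eigenvalues $\lambda\neq0$. For $z\in Z_a$
we have $DR_zt=-\lambda R_zt$. Since $z^2=u_aw$ for some $w\in Z_a$, we also have
$Q_c(R_zt,R_zt)=Q_c(Rt,R_wt)=0$. By (\ref{trick}), $R_z$ kills $K_a$. For $z$ in another summand, $R_z$ commutes
with $R^2$. Hence $K_a$ and its orthogonal complement $K_a^\perp=\im R^2$ are invariant under all $R_z$. Put
$U_J=\bigcap_{a\in J}K_a^\perp\cap\bigcap_{a\notin J}K_a$. This is zero for $J=\emptyset$, as $R_b$ is invertible.

(b) The radical of the form consists of those $t\in U_J\cap\ker R_f$ with $Rt\in\im R_f$. It is $D$-invariant, and on
it $Q_b=Q_c(D\cdot,\cdot)$. So it is spanned by eigenvectors $t$ of $D$ with nonzero real eigenvalues. Since
$R_f^2=0$, the vector $Rt$ is $Q_c$-isotropic. By (\ref{trick}), $Rt=0$, and hence $t=0$. $\Box$

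\medskip

Join $a$ and $a'$ by an edge if both lie in some $J$ with $U_J\neq0$.

\begin{lemma}\label{connected}
The resulting graph on $\{1,\ldots,r\}$ is connected.
\end{lemma}
\proof Otherwise we get splittings $Z=Z'\oplus Z''$, $b=u'+u''$ and $U=U'\oplus U''$ with $Z',Z''\neq0$ and
$Z'Z''=Z'U''=Z''U'=0$. Both $U'$ and $U''$ are nonzero, since otherwise $Z'$ or $Z''$ would be a direct summand
of $V$. Put $V'=Z'\oplus U'$ and $V''=Z''\oplus U''$. The form $Q_{u'}$ is nondegenerate on $V'$ and has kernel
$K=V''\oplus\R c$.

Since the rank of $Q_{u'}$ is constant on ${\cal H}$, every velocity $\dot u'$ satisfies $F(\dot u',K,K)=0$.
In particular $F(\dot u',u'',Z'')=0$, so $\dot u'$ has no component in $Z''$. For $\dot c=t\in U'$ we therefore have
$\dot u'\in-R_bt+Z'$. As $F(Z',K,K)=0$, it follows that $F(V',K,K)=0$. Together with the symmetric statement, this
gives $V'V''=0$.

Now let $\tilde u'=v'+v''+\gamma c$ be the value of $u'$ at a nearby point of ${\cal H}$. The form $Q_{\tilde u'}$ has
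rank $\dim V'$, is nondegenerate on $V'$, and makes $V'$ orthogonal to $V''$. So it vanishes on $V''$, that is,
$Q_{v''}+\gamma Q_c=0$ there. Evaluating on $u''$ gives $v''=0$. Then $\gamma=0$, because $U''\neq0$. Thus
$\tilde u'\in V'$, and likewise $\tilde u''\in V''$.

It follows that ${\cal H}$ coincides near $b$ with the hyperplane $Z\oplus U$. But for $0\neq t\in U$, the Schur complement of
$Q_{b+st}$ on $\R c$ is $-s^2Q_b^{-1}(ct,ct)+O(s^3)$, where the inverse is taken on $U$. This is nonzero for small $s\neq0$, so
$b+st\notin{\cal H}$, a contradiction. $\Box$

\medskip

One more elementary computation is needed. Let $(Y,\circ)$ be a commutative algebra with unit $p$. Let $\rho$ be a
linear map from $Y$ to the self-adjoint operators on a space with a nondegenerate symmetric form $(\ ,\ )$, and suppose
$\rho(p)=1$. For a tuple $(t_i)$ in that space define a form on $Y\ot S$ by
\begin{equation}\label{B}
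B(z,z')=\sum_{i,j}(\rho(z)t_i,\rho(z')t_j)\,\gamma_i\gamma_j-\sum_i(t_i,\rho(z\circ z')t_i).
\end{equation}
It has $p\ot S$ in its kernel.

\begin{lemma}\label{module}
Unless $\rho$ is a homomorphism onto a commutative algebra of operators, $B$ is nondegenerate on $\zeta S$ for generic
$(t_i)$ and generic $\zeta$ with entries in any given complement of $\R p$.
\end{lemma}
\proof If $\rho(z)^2\neq\rho(z\circ z)$ for some $z$, take $\zeta=(z,0,\ldots)$ and $(t_i)=(t,0,\ldots)$. For suitable $t$ the form
on $\zeta S\cong S$ is a nonzero scalar. Otherwise
$B(z,z')=\sum_{i<j}(t_i,[\rho(z),\rho(z')]t_j)\gamma_i\gamma_j$, and some $\kappa=(t,[\rho(z),\rho(z')]t')$ is nonzero. With
$\zeta=(z,z',0,\ldots)$ and $(t_i)=(0,0,t,t',0,\ldots)$ we obtain $2\kappa\gamma_1\gamma_2\gamma_3\gamma_4$, which is invertible. $\Box$

\begin{theorem}\label{main}
Let $V$ be admissible and indecomposable, of dimension $n\geq2$.

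{\rm (A)} If $V$ is simple, then $\cork W_{p,\theta}=2$ for generic $p,\theta$. Consequently $A(V)$ is Koszul if $n\geq3$.

{\rm (B)} If $V$ has a null line $\R f$ and $x\notin f^\perp$, then $W_{p,\theta}+Q_x$ is nondegenerate on $(f^\perp/\R f)\ot S$
for generic $p$ and generic $\theta$ with entries in $f^\perp$.
\end{theorem}

Only (A) is used in Sect.\ 4. Part (B) is needed for the induction, because $Z$ may have a null line when $V$ has none.

\medskip

\proof We prove both parts together by induction on $n$, using Lemma \ref{three}. Case (i) can occur only in (A), and is
settled by Lemma \ref{positive}. Case (ii) can occur only in (B). There we take $\theta=0$, since on $f^\perp/\R f$ the form $Q_x$
is a nonzero multiple of $Q_p$. So we may assume that there is a wall point, and use the notation above.

In case (B) we have $bf\neq0$, since $f\notin\R c$. The form $Q_f$ has rank one and $Q_f(b,c)=0$, so $cf=0$. Thus $\R f$ is a null line
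of $Z$, and $T\subset f^\perp$. In this case we also shrink ${\cal H}$ so that $F(x,c,c)$ vanishes nowhere or everywhere on it.

Choose $Z_1$ to contain the null line of $Z$, if there is one. If there is none and $r\geq2$, choose $Z_1$ so that $Q_b$ is definite
on it. The other $Z_a$ are simple. By Lemma \ref{connected} we can number them so that each $a\geq2$ lies in some $J$ with
$U_J\neq0$ and $\min J<a$. There is also a $J$ containing $1$ with $U_J\neq0$.

\medskip

{\em Step 1: transfer from $V$ to $Z$.} Write $v_i\in z_i+t_i+\R c$ with $z_i\in Z$ and $t_i\in U$, and put $\zeta=(z_i)$. Take
$\theta$ generic, so that $\eta=\sum Q_c(v_i,v_i)\neq0$. Let $p\in Z$ be such that $Q_p$ is nondegenerate on $Z\oplus U$. The
decomposition $Z\oplus U\oplus\R c$ is orthogonal for $Q_{p+\delta c}$. So (\ref{W}) gives
$$
W_{p+\delta c,\theta}=\frac{W_0}{\delta F(c,c,c)}+W_1+O(\delta),
$$
where
$$
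W_0(y,y')=\sum_{i,j}Q_c(y,v_i)Q_c(y',v_j)\gamma_i\gamma_j-\eta\, Q_c(y,y').
$$
For $w\in V\ot S$ we have $W_0w=Q_c(\theta s-\eta w)$, with $s=\sum\gamma_jQ_c(v_j,w)$. Hence $\ker W_0=\theta S\oplus(Z\ot S)$.
The summand $\theta S$ lies in the kernel of $W_1$ too. By Lemma \ref{derive}(b), the restriction of $W_1$ to $Z\ot S$ is
\begin{equation}\label{E}
E(z,z')=W^Z_{p,\zeta}(z,z')+\sum_{i,j}Q_p^{-1}(zt_i,z't_j)\gamma_i\gamma_j-\sum_iF(z\circ z',t_i,t_i).
\end{equation}
Here $W^Z$ and $\circ$ are formed in $Z$ with unit $p$, and $Q_p^{-1}$ is taken on $U$.

By Lemma \ref{perturb}, for (A) it suffices to achieve $\cork E\leq1$. For (B) the same computation applies on
$(f^\perp/\R f)\ot S$. There it suffices to make
$$
\Phi=(0\oplus E)+Q_x\quad\mbox{on}\quad\theta S\oplus(\bar Z\ot S),\qquad \bar Z=(Z\cap f^\perp)/\R f,
$$
nondegenerate.

\medskip

{\em Step 2: separating the summands.} Take $p=\sum_a\delta^{2(a-1)}p_a$ with $p_a\in Z_a$ generic, multiply the vectors of
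$Z_a$ by $\delta^{a-1}$, and let $\delta\to0$. On $U_J$ the form $Q_p^{-1}$ has leading term
$\delta^{-2(m-1)}Q_{p_m}^{-1}$, where $m=\min J$. By Lemma \ref{blocks}(a), the rescaled $E$ tends to a direct sum
$\bigoplus E_a$, where on $Z_a\ot S$
\begin{equation}\label{Ea}
\begin{aligned}
E_a(z,z')={}&W^{Z_a}_{p_a,\zeta_a}(z,z')-\sum_iF(z\circ z',t_i,t_i)\\
&+\sum_{J:\,\min J=a}\ \sum_{i,j}Q_{p_a}^{-1}(zt_i^J,z't_j^J)\gamma_i\gamma_j .
\end{aligned}
\end{equation}
Here $\zeta_a$ and $t_i^J$ are the components in $Z_a$ and $U_J$, and $\circ$ has unit $p_a$. In case (B), the rescaled $\Phi$ tends to
$\Phi_1\oplus E_2\oplus\ldots\oplus E_r$, where
$$
\Phi_1=(0\oplus E_1)+Q_x\quad\mbox{on}\quad\theta S\oplus(\bar Z_1\ot S),\qquad\bar Z_1=(Z_1\cap f^\perp)/\R f .
$$
It remains to show that $E_a$ is nondegenerate for $a\geq2$, that $\cork E_1\leq1$ in case (A), and that $\Phi_1$ is nondegenerate
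in case (B). These are Zariski open conditions, so each may be checked with its own choice of $p_a$ and $\theta$.

\medskip

{\em Step 3: the forms $E_a$, $a\geq2$.} Take $J\ni a$ with $U_J\neq0$ and $\min J<a$. Choose $t\in U_J$ such that the functional
$\varphi=F(\cdot,t,t)$ has $\varphi(p_a)\neq0$. With $(t_i)=(\varepsilon t,0,\ldots)$ we get
$$
E_a(z,z')=W^{Z_a}_{p_a,\zeta_a}(z,z')-\varepsilon^2\varphi(z\circ z').
$$
If $\dim Z_a=1$, the first term vanishes and we are done. Otherwise, by induction, its kernel is $(p_a\ot S)\oplus\zeta_aS$ for
generic $\zeta_a$. As $Z_a$ is simple, $\ker\varphi$ is not an ideal. So some $z$ has $\varphi(z)=0$ and $\varphi(z\circ z)\neq0$.
The second term is then nondegenerate on $(p_a\ot S)\oplus\zeta_aS$ for $\zeta_a=(z,0,\ldots)$, and hence for generic $\zeta_a$. Now
apply Lemma \ref{perturb}.

\medskip

In the remaining steps the $t_i$ lie in a single $U_J\neq0$ with $1\in J$. Then
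$$
E_1=W^{Z_1}_{p_1,\zeta_1}+B,
$$
where $B$ is the form (\ref{B}) for $(\ ,\ )=Q_{p_1}$ and $\rho(z)=R_{p_1}^{-1}R_z$ on $U_J$.

\medskip

{\em Step 4: case} (A), {\em with $Z_1$ simple.} We may assume $\dim Z_1\geq2$. Take $p_1$ close to $u_1$. Suppose that $\rho$ is a
homomorphism with commutative image. Then $Z_1$ is associative, so $Z_1\cong\C$ and $Q_b$ is indefinite on it. By the choice of $Z_1$
this forces $r=1$. But then $Q_{p_1}$ is definite on $U$, and a self-adjoint operator cannot have square $-1$. So Lemma \ref{module}
applies. By induction the kernel of $W^{Z_1}_{p_1,\zeta_1}$ is $(p_1\ot S)\oplus\zeta_1S$. For small generic $t_i$, Lemma \ref{perturb} gives
$\cork E_1\leq1$.

\medskip

{\em Step 5: case} (A), {\em with a null line $\R f\subset Z_1$.} We have $R_f\neq0$, since otherwise $\R f$ would be an ideal of $V$.
Choose $J$ and $t\in U_J$ with $Q_f(t,t)\neq0$; then $1\in J$. Write $\{z\in Z_1:zf=0\}=Y\oplus\R f$. It suffices to make $E_1$ nondegenerate on
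$(Y\oplus\R f)\ot S$.

Take $p_1=p_1'+Lf$, with $p_1'$ generic and close to $u_1$, and with $L$ large. On $Y\oplus\R f$ neither $W^{Z_1}$ nor $\circ$ depends on $L$.
By Lemma \ref{blocks}(b), on $U_J$ we have
\begin{equation}\label{limit}
L\,Q_f\,(Q_{p_1'}+LQ_f)^{-1}Q_f\longrightarrow Q_f\qquad(L\to\infty).
\end{equation}
Take $t_1=\sqrt L\,(R_ft+\varepsilon t)$ and $t_i=0$ for $i>1$. Replace the basis vector $f$ by $f/\varepsilon$, and let $\varepsilon\to0$.

For $w\in Y\oplus\R f$ the operator $R_w$ anticommutes with $R_f$. So $F(w,R_ft,R_ft)=0$, and the term $F(z\circ z',t_1,t_1)$ disappears in the
limit; note that $f\circ w=0$. The covector $zt_1$ tends to $-\sqrt L\,Q_fR_zt$ for $z\in Y$, and $(f/\varepsilon)t_1=\sqrt L\,Q_ft$. Also
$Q_f(R_zt,t)=0$, because $R_fR_z$ is skew for $Q_c$. Now let $L\to\infty$. By (\ref{limit}), the form tends to the direct sum of the nonzero scalar
$Q_f(t,t)$ on $f\ot S$ and
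$$
W^{Z_1}_{p_1',\zeta_1}(z,z')+Q_f(R_zt,R_{z'}t)\quad\mbox{on }Y\ot S .
$$
By Lemma \ref{derive}(c) there is an $x'\in Z_1$ with
$$
F(x',z,z')=-\tfrac12Q_f(\{R_z,R_{z'}\}t,t)\quad\mbox{for all }z,z'\in Z_1 .
$$
For $z,z'\in Y$ the right-hand side equals $Q_f(R_zt,R_{z'}t)$. Moreover $u_1f=bf$ gives
$F(x',u_1,f)=-\frac12Q_b(R_ft,R_ft)\neq0$, so $x'f\neq0$. Part (B) for $Z_1$ and $x'$ now shows that the limit form is nondegenerate for generic
$p_1',\zeta_1$. This proves (A).

\medskip

{\em Step 6: case} (B). Let $x_1$ be the component of $x$ in $Z_1$. Then $x_1f\neq0$ and $Q_x=Q_{x_1}$ on $Z_1$. By induction
$$
\Psi=W^{Z_1}_{p_1,\zeta_1}+Q_x
$$
is nondegenerate on $\bar Z_1\ot S$ for generic $p_1$ and generic $\zeta_1$ with entries in $Z_1\cap f^\perp$.

Suppose that $F(x,c,c)\neq0$. Take $\theta=\zeta_1+(Lc,0,\ldots)$, divide the vectors of $\theta S$ by $L$, and let $L\to\infty$. Since $cZ=0$, the form
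$\Phi_1$ tends to $F(x,c,c)\oplus\Psi$, which is nondegenerate.

Suppose finally that $F(x,c,c)=0$ everywhere on ${\cal H}$. Differentiating and using Lemma \ref{derive}(a), we get $F(x,c,T)=0$, so $xc=0$.
Differentiating again gives $xT=0$. Thus $x\in Z$ and $R_x=0$. The operator $R_{x_1}=-R_{x-x_1}$ then anticommutes with itself, so $\rho(x_1)$ is not
invertible. If $\rho$ were a homomorphism with commutative image, $x_1$ would lie in a proper ideal of $Z_1$, contrary to Lemma \ref{ideals}. So by
Lemma \ref{module} we may assume that $B$ is nondegenerate on $\zeta_1S$.

Take $\theta=\zeta_1+(\varepsilon t_i)$, and replace each vector $\theta s$ by $\theta s-\zeta_1s$. These vectors lie in the kernel of $Q_x$, since $xU=0$, and
$W^{Z_1}_{p_1,\zeta_1}$ kills $\zeta_1S$. In the new coordinates $\Phi_1=(0\oplus\Psi)+\varepsilon^2B'$, where $B'$ does not depend on $\varepsilon$ and equals
$B(\zeta_1s,\zeta_1s')$ on the first summand. Lemma \ref{perturb} finishes the proof of (B).

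The last assertion of (A) is Lemma \ref{koszul}. $\Box$

\section{The loop space of a K\"ahler threefold}

\paragraph{4.1. Hodge theory and the cubic form.}
Let $X$ be a simply connected compact K\"ahler threefold with K\"ahler class $\omega$. Consider the real form
$$
V=H^{1,1}(X,\R)\oplus\{\,i(\sigma+\bar\sigma):\sigma\in H^{2,0}(X)\}
$$
of $H^2(X,\C)$, and put $F(x,y,z)=-\int_Xxyz$. A nonzero integral involves either no factor or two factors from the second summand, so $F$ is real. By the
Hodge--Riemann relations \cite{GH}, $\int\omega\alpha^2<0$ for every nonzero primitive real $(1,1)$-class $\alpha$, and $\int\omega\sigma\bar\sigma>0$ for
$\sigma\neq0$. Hence $\omega$ is admissible, and $H^{\rm even}(X,\C)\cong A(V)\ot\C$.

The rotations $\sigma\mapsto e^{i\phi}\sigma$ preserve $F$. A null line of $V$ is unique, so it is fixed by them and is spanned by an exceptional class. If $X$
has no exceptional class, then by Lemma \ref{ideals} the space $V$ is a direct sum of simple admissible ideals $V_a$. These are its minimal ideals, so they are
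uniquely determined. Let $e$ be the number of those of dimension at least $3$, and let $d$ be the sum of the dimensions of the others.

\paragraph{4.2. Poincar\'e series.}
Let $H$ be a finite-dimensional graded commutative $\C$-algebra with $H^0=\C$ and $H^1=0$. Put
$P_H(\tau)=\sum\dim\Tor^H_{i}(\C,\C)_j\,\tau^{j-i}$. We use three known facts.
\begin{itemize}
\item[(1)] A compact K\"ahler manifold is formal \cite{DGMS}. So $P_X=P_H$ for $H=H^*(X,\C)$, by the Eilenberg--Moore theorem.
\item[(2)] For a fibre product over $\C$, which corresponds to a wedge of spaces,
$1/P_{H'\times_\C H''}=1/P_{H'}+1/P_{H''}-1$.
\item[(3)] If $H$ satisfies Poincar\'e duality in dimension $6$ and is not generated by one element, then $1/P_H=1/P_{H/H^6}+\tau^4$. This is the theorem
of Halperin and Lemaire that the top cell is inert; see \cite{HL} and \cite[Sects.\ 37, 38]{FHT}.
\end{itemize}

\paragraph{4.3. The formula.}
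We can now prove the result stated in the Introduction.

\begin{theorem}
Let $X$ be a simply connected compact K\"ahler threefold with no exceptional class. If $b_2=1$ and $b_3=0$, then $P_X=(1+\tau)/(1-\tau^6)$. In all other cases
$P_X$ is given by {\rm (\ref{formula})}. In particular $P_X$ is rational.
\end{theorem}
\proof In the first case $H=H^*(X,\C)$ is $\C[x]/(x^4)$, whose series is as stated. Otherwise (3) applies. Since $H^5=0$, the algebra $H/H^6$ is the fibre
product of $\C\oplus H^3$ and the algebras $\bar A_a$, where $\bar A_a$ denotes $A(V_a)\ot\C$ modulo its socle. For $\C\oplus H^3$ we have $1/P=1-b_3\tau^2$.

Let $n_a=\dim V_a$. If $n_a\geq3$, then $A(V_a)$ is Koszul by Theorem \ref{main}, so its series is $1/(1-n_a\tau+n_a\tau^2-\tau^3)$. By (3),
$$
1/P_{\bar A_a}=1-n_a\tau+n_a\tau^2-\tau^3-\tau^4 .
$$
If $n_a\leq2$, the simple algebra $(V_a,\circ)$ is $\R$ or $\C$. Then $\bar A_a$ is a fibre product of $n_a$ copies of $\C[x]/(x^3)$, and
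$$
1/P_{\bar A_a}=1-n_a\tau+n_a\tau^2-n_a\tau^3 .
$$
Adding up with (2), we find
$$
1/P_{H/H^6}=1-b_2\tau+(b_2-b_3)\tau^2-(e+d)\tau^3-e\tau^4 ,
$$
and (3) gives (\ref{formula}). $\Box$

\medskip

The ranks $\pi_k=\dim\pi_k(X)\ot{\mathbb Q}$ are recovered from the Milnor--Moore identity
$$
P_X(\tau)=\prod_{k\geq1}\frac{(1+\tau^{2k-1})^{\pi_{2k}}}{(1-\tau^{2k})^{\pi_{2k+1}}},
$$
so they depend only on $b_2$, $b_3$, $e$ and $d$. For instance, if moreover $b_2\geq3$ and the cubic form does not split, then $e=1$, $d=0$ and
$$
P_X(\tau)=\frac1{1-b_2\tau+(b_2-b_3)\tau^2-\tau^3}.
$$
For such threefolds the Betti numbers alone determine the ranks of all the homotopy groups.

\end{document}
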